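\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\params}{\mathcal{X}}
\newcommand{\locals}{\mathcal{Y}}
\newcommand{\nonterm}{\mathcal{N}}
\newcommand{\QFP}{\mathrm{QFPresburger}}

\title{The Symbolic Parikh Theorem Made Short}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Parikh's Theorem describes how often each letter can occur in the words of a
context-free language. Over a large or infinite alphabet one counts predicates
instead of letters. Hague, Je\.z and Lin proved that, for parametric
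context-free grammars, the possible counts are defined by an existential formula
over Presburger arithmetic and the alphabet theory, and that this formula can be
computed in polynomial time. Their proof builds on the characterization of
production counts due to Esparza and to Verma, Seidl and Schwentick.

We give a short proof that assumes no earlier result. It consists of two lemmas,
each proved in a paragraph, and a formula with four kinds of constraints. The
characterization of production counts is replaced by an induction with a single
move, which substitutes the last rule of a list into an earlier one. The
counting argument is applied to one production at a time, so it never interacts
with the structure of the grammar. For a given number of predicates, the size of
the formula is linear in the grammar up to a logarithmic factor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

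Parikh's Theorem \cite{Parikh} says that the letter counts of the words in a
context-free language form a semilinear set. Applications in verification and
string solving mostly use a later, algorithmic form of it: Verma, Seidl and
Schwentick \cite{VSS}, building on Esparza \cite{Esparza}, showed that this set
has an existential Presburger definition of linear size. The definition has a
variable for every production. It is therefore of no direct help when the
productions are too many to list, as happens with symbolic automata \cite{DV}
and their grammar counterparts.

\begin{example}
Let the letters be the bit vectors of length $n$, and let the predicate $\psi_i$
say that bit $i$ is set. Consider the productions $S \to \epsilon$ and
$S \to ySy'$, where $y$ and $y'$ may be any letters whose bitwise sum modulo $2$
equals a parameter $r$. The parameter is chosen once for the whole derivation.
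We ask which vectors of counts of $\psi_1,\ldots,\psi_n$ the derived words can
have. For each value of $r$, the second production stands for $2^n$ ordinary
rules, and no two letters satisfy the same predicates. Expanding the grammar and
applying \cite{VSS} thus gives exponentially many variables.
\end{example}

\paragraph{The symbolic theorem.}
Hague, Je\.z and Lin \cite{HJL} showed that a formula of polynomial size exists
nevertheless, for every parametric context-free grammar and every sequence of
$n$ predicates. Their proof starts from the fact, quoted from \cite{VSS}, that
production counts come from a derivation exactly when they satisfy flow
equations and a connectivity condition. They transfer this fact to multisets of
vectors that record both predicates and nonterminals. They then thin out such a
multiset by exchanges, which terminate by a well-founded order and must avoid a
set of vectors reserved for connectivity. Finally, their formula guesses the
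remaining vectors, guesses a production for each, and checks that the guessed
graph is connected.

Part of the work lies in the quoted fact, a version of Euler's theorem for
grammars. Kopczy\'nski \cite{Kopczynski} proves it by choosing a rule to apply
next and checking, in seven subcases, that connectivity survives. Kufleitner
\cite{Kufleitner} glues rules together in any order and then absorbs the
leftover cyclic trees by three further cut-and-paste operations.

\paragraph{Contributions.}
We prove the theorem of \cite{HJL} in full and from first principles. The proof
is shorter for two reasons.

First, we replace the connectivity of a graph by the order of a list: each
left-hand side must occur in an earlier right-hand side. A derivation is then
assembled \emph{backwards}, by substituting the last rule at the last place
where it fits (Lemma~\ref{lem:assemble}). This move always preserves the
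hypotheses. There is no rule to search for and no cycle to repair, and no paths
or trees appear in the argument.

Second, we only ever trade instances of a production for equally many instances
of the same production. The number of uses of each production stays the same, so
there is no connectivity to protect. The formula also has no productions to
guess, since it holds a fixed number of copies of each. This lets us write it
out in four lines and read off its size.

The statement of Lemma~\ref{lem:assemble} is a form of Esparza's theorem, but we
have not seen this proof of it before. The counting argument
(Lemma~\ref{lem:sparse}) is due to Eisenbrand and Shmonin \cite{ES}, and we
include its proof. Separating that argument from the transition structure has
precedents for automata without parameters, in the encoding of
\cite[Section~4.3]{HJL} and in the work of Raya \cite{Raya1,Raya2}. These take
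the classical Parikh formula as given.

\paragraph{Organization.}
Section~\ref{sec:models} recalls parametric grammars. Section~\ref{sec:parikh}
proves the theorem and then recovers the accompanying bounds of \cite{HJL}.
Section~\ref{sec:conc} comments on related work.

\section{Models}
\label{sec:models}

The definitions are those of \cite{HJL}.

\subsection{Preliminaries}

Letters are the elements of a nonempty, possibly infinite set $D$, the universe
of a structure with quantifier-free theory $T$. A \emph{$T$-formula} is a
quantifier-free formula over this structure. An \emph{existential $T+\QFP$
formula} is a Boolean combination of $T$-formulas and quantifier-free Presburger
formulas, preceded by existential quantifiers. Arithmetic variables range over
$\N = \{0,1,2,\ldots\}$. The size of a formula or grammar is its number of
symbols, and $|\alpha|_A$ is the number of occurrences of $A$ in the word
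$\alpha$.

\subsection{Parametric Context-Free Grammars}

\begin{definition}[Parametric Grammar]
A \emph{parametric grammar} $\G = (\params,\nonterm,D,P,S)$ has finite sets
$\params$ of parameters, $\nonterm$ of nonterminals and $P$ of productions, and
a start symbol $S \in \nonterm$. A production $p$ is a triple
$(A_p,\alpha_p,\gamma_p)$. Here $A_p$ is a nonterminal, $\alpha_p$ is a word of
nonterminals, parameters and local variables, and the \emph{guard} $\gamma_p$ is
a $T$-formula over parameters and local variables.
\end{definition}

Fix an assignment $X$ of letters to the parameters. Each assignment $Y$ to the
local variables of $p$ that makes $\gamma_p(X,Y)$ true gives an ordinary
context-free rule $A_p \to \alpha_p[X,Y]$, called an \emph{instance} of $p$.
Let $L_X(\G)$ be the set of words over $D$ that these rules derive from $S$, and
let $L(\G) = \bigcup_X L_X(\G)$. Thus $X$ is shared by all steps of a
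derivation, while each step has its own $p$ and $Y$. Symbolic automata
correspond to right-linear grammars without parameters.

\section{Computing Parikh images}
\label{sec:parikh}

We define the image, construct a formula for it, and then discuss complexity.

\subsection{Definition}

\begin{definition}[Parametric Parikh Image]
Let $\Psi = \psi_1,\ldots,\psi_n$, with $n \geq 1$, be $T$-formulas in one
variable. For a word $w$ over $D \cup \nonterm$, the $i$th entry of
$P_\Psi(w) \in \N^n$ is the number of positions of $w$ that carry a letter
satisfying $\psi_i$; nonterminals are ignored. The \emph{Parikh image} of $\G$
is $P_\Psi(L(\G)) = \{P_\Psi(w) : w \in L(\G)\}$.
\end{definition}

We write $|\G|$ for the size of $\G$, guards included, and $|\Psi|$ for the
total size of the predicates. Let $\ell \geq 1$ bound the lengths of the words
$\alpha_p$, with $\ell \leq |\G|$.

\subsection{Representing the Parikh Image}

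The following is \cite[Theorem~3.2]{HJL}, with an explicit bound on the size.

\begin{theorem}
\label{thm:main}
Given $\G$ and $\Psi$, one can compute in polynomial time an existential
$T+\QFP$ formula $\varphi(x_1,\ldots,x_n)$ that defines $P_\Psi(L(\G))$. Its
size is $O(|\G| \cdot |\Psi| \cdot n\log(2n\ell))$.
\end{theorem}

The formula will name a few instances of each production and say how often each
is used. The first lemma turns such data into a derivation, and the second shows
that a few instances are enough.

Consider a start word $\beta_0$ and a list of ordinary context-free rules
$B_1 \to \beta_1,\ldots,B_t \to \beta_t$, with repetitions allowed. Call the
list
\begin{itemize}
\item \emph{balanced} if every nonterminal occurs equally often in
  $B_1\cdots B_t$ and in $\beta_0\beta_1\cdots\beta_t$;
\item \emph{ordered} if every $B_i$ occurs in $\beta_0\cdots\beta_{i-1}$.
\end{itemize}

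\begin{lemma}
\label{lem:assemble}
If the list is balanced and ordered, then its rules derive from $\beta_0$ a word
that is a rearrangement of the terminal letters of
$\beta_0\beta_1\cdots\beta_t$.
\end{lemma}

\begin{proof}
We use induction on $t$. For $t=0$, balance says that $\beta_0$ has no
nonterminals. For $t>0$, take the last occurrence of $B_t$ in
$\beta_0\cdots\beta_{t-1}$, say in $\beta_s$. Replace it by $\beta_t$ and delete
the last rule. The shorter list has the same terminal letters. It is balanced,
as each side of the count has lost one $B_t$. To see that it is ordered, fix
$i<t$. The word $\beta_0\cdots\beta_{i-1}$ has lost no occurrence of $B_i$
unless $B_i = B_t$ and $s<i$. In that case $B_t$ was the left-hand side of two
rules, so by balance it had a second occurrence in $\beta_0\cdots\beta_t$. This
occurrence lay before the replaced one or inside $\beta_t$, and either way it
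now lies in $\beta_0\cdots\beta_s$. So the induction hypothesis gives a
derivation for the shorter list. The new $\beta_s$ is derivable from the old one
by $B_t \to \beta_t$, so the original list derives the same word.
\end{proof}

For example, take $\beta_0 = S$ and the list $S \to A$, $A \to a$, $A \to bA$.
Applying the rules from left to right strands the third one. The proof instead
passes to $S \to bA$, $A \to a$, then to $S \to ba$, and then to the start word
$ba$.

\begin{lemma}[Eisenbrand and Shmonin \cite{ES}]
\label{lem:sparse}
Let $d,\ell \geq 1$ and $m = 2d\lceil \log_2(2d\ell)\rceil$. Let $V$ be a finite
set and $f : V \to \{0,\ldots,\ell\}^d$. Every sum $\sum_{v\in V} k_v f(v)$ with
coefficients in $\N$ equals such a sum with fewer than $m$ nonzero coefficients.
\end{lemma}

\begin{proof}
Choose a representation with as few nonzero coefficients as possible, and
suppose that $k_v>0$ on a set of $m$ elements. This set has $2^m$ subsets, over
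which $f$ has at most $(m\ell+1)^d$ different sums. With
$h = \lceil\log_2(2d\ell)\rceil$ we have $m\ell+1 \leq h2^h+1 < 2^{2h}$, so
$(m\ell+1)^d < 2^m$. Hence two different subsets $I$ and $J$ have the same sum.
We may assume that they are disjoint and that $I \neq \emptyset$. Subtract
$\min_{v\in I} k_v$ from the coefficients in $I$ and add it to those in $J$.
The sum is unchanged and there are fewer nonzero coefficients, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m$ from Lemma~\ref{lem:sparse} with $d = n+1$. For each $p \in P$ and
$1 \leq j \leq m$, let $\alpha_{p,j}$ and $\gamma_{p,j}$ be $\alpha_p$ and
$\gamma_p$ written with a fresh copy $\locals_{p,j}$ of the local variables.
The parameters are not copied. The arithmetic variable $k_{p,j}$ counts the uses
of this copy, $u_p$ counts the uses of $p$, and $z_A$ is a rank for the
nonterminal $A$. For a $T$-formula $\psi$, we write $[\psi]k$ for a fresh
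variable $c$ subject to the extra conjunct
$(\psi \wedge c=k) \vee (\neg\psi \wedge c=0)$. The constraints are
\begin{align}
& u_p = \sum_{j} k_{p,j} \ \wedge\ \bigwedge_j (k_{p,j}>0 \rightarrow \gamma_{p,j})
  && \text{for } p \in P, \label{eq:copies}\\
& x_i = \sum_{p,j}\ \sum_{y \text{ in } \alpha_{p,j}} [\psi_i(y)]\,k_{p,j}
  && \text{for } 1 \leq i \leq n, \label{eq:count}\\
& \sum_{p:\,A_p=A} u_p = |S|_A + \sum_{p} |\alpha_p|_A\, u_p
  && \text{for } A \in \nonterm, \label{eq:balance}\\
& \sum_{p:\,A_p=A} u_p > 0 \ \rightarrow
  \bigvee_{q:\,|\alpha_q|_A>0} (u_q>0 \wedge z_{A_q}<z_A)
  && \text{for } A \in \nonterm\setminus\{S\}. \label{eq:order}
\end{align}
In \eqref{eq:count}, $y$ runs over the occurrences of parameters and local
variables, so these equations say that
$(x_1,\ldots,x_n) = \sum_{p,j} k_{p,j}P_\Psi(\alpha_{p,j})$. Let $\varphi$ be
the conjunction of the constraints, with the parameters and all variables other
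than $x_1,\ldots,x_n$ quantified existentially. Constraints \eqref{eq:copies}
and \eqref{eq:count} have total size $O(m|\G||\Psi|)$. The other two have total
size $O(|\G|)$ once zero terms are omitted. As $m = O(n\log(2n\ell))$, this is
the stated bound, and $\varphi$ can be written down in polynomial time.

Suppose first that we have a satisfying assignment, with parameter values $X$.
By \eqref{eq:copies}, the rule $A_p \to \alpha_{p,j}$ evaluates to an instance
of $p$ whenever $k_{p,j}>0$. List each such instance $k_{p,j}$ times, sort the
list by increasing rank $z_{A_p}$, and put $\beta_0 = S$. Production $p$
contributes $u_p$ entries, so the list is balanced by \eqref{eq:balance}. It is
ordered because $S$ occurs in $\beta_0$, and by \eqref{eq:order} any other
left-hand side occurs in the right-hand side of an entry of smaller rank.
Lemma~\ref{lem:assemble} gives a word $w \in L_X(\G)$, and
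$P_\Psi(w) = (x_1,\ldots,x_n)$ by \eqref{eq:count}.

Conversely, take a derivation of a word $w \in L_X(\G)$, and give the parameters
the values $X$. Let $u_p$ be the number of steps that use $p$. Every occurrence
of a nonterminal, whether initial or created by a step, is rewritten exactly
once, which gives \eqref{eq:balance}. Let $z_A$ be the number of the first step
that rewrites $A$, or $0$ if there is none. If $A \neq S$, the occurrence
rewritten at that step was created by an earlier step, and the production $q$ of
the earlier step witnesses \eqref{eq:order}. Now fix $p$, and let $V$ be the set
of assignments $Y$ with which $p$ is used. Apply Lemma~\ref{lem:sparse} to
\[
  f(Y) = \bigl(1,\ P_\Psi(\alpha_p[X,Y])\bigr) \in \{0,\ldots,\ell\}^{n+1},
\]
taking the numbers of uses as coefficients. We obtain fewer than $m$ assignments
from $V$, with new coefficients that give the same sum. Use them as the values
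of $\locals_{p,j}$ and $k_{p,j}$. For the remaining $j$, put $k_{p,j}=0$ and
assign $\locals_{p,j}$ arbitrarily. Assignments from $V$ satisfy the guard, and
the first coordinate of the sum is $u_p$, so \eqref{eq:copies} holds. The other
coordinates, added over all $p$, give \eqref{eq:count} with
$(x_1,\ldots,x_n) = P_\Psi(w)$.
\end{proof}

\subsection{Complexity}

The proof of the theorem is complete. We now check that the two quantitative
statements accompanying it in \cite{HJL} also follow. The first is Theorem~3.8
there. For this we use the standard fact that the truth of existential
Presburger sentences is decidable in NP \cite{BT}.

\begin{corollary}
Given $\G$, $\Psi$ and an existential Presburger formula $\Phi(x_1,\ldots,x_n)$,
deciding whether some vector in $P_\Psi(L(\G))$ satisfies $\Phi$ reduces in
nondeterministic polynomial time to one satisfiability query for $T$. The
problem is thus in NP if $T$ is in NP, and in PSPACE if $T$ is in PSPACE.
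\end{corollary}

\begin{proof}
Guess truth values for the $T$-atoms of $\varphi$. Substituting them into
$\exists \bar x\,(\varphi \wedge \Phi)$ leaves an existential Presburger
sentence, which we verify in NP. Then ask whether the conjunction of the guessed
$T$-literals is satisfiable. The two checks share no variables.
\end{proof}

The second is the bound of \cite[Lemma~3.7]{HJL} on the total number of distinct
instances, which does not depend on the number of productions.

\begin{corollary}
\label{cor:few}
Let $d = n+2|\nonterm|$. Every vector in $P_\Psi(L(\G))$ is attained by a
derivation that uses $O(d\log(d\ell))$ distinct instances.
\end{corollary}

\begin{proof}
List the instances of a derivation in the order of application, with
$\beta_0=S$. This list is balanced and ordered. For each nonterminal other than
$S$ that occurs in it, mark the first entry whose right-hand side contains that
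nonterminal. Give an instance $B \to \beta$ the vector in $\{0,\ldots,\ell\}^d$
made of $P_\Psi(\beta)$ and the numbers $|B|_A$ and $|\beta|_A$ for
$A \in \nonterm$. By Lemma~\ref{lem:sparse}, we can replace the unmarked entries
by copies of $O(d\log(d\ell))$ of them without changing the sum of the vectors.
Place these copies after the at most $|\nonterm|$ marked entries, which keep
their order. The new list is balanced and has the same predicate counts. It is
ordered, because each left-hand side other than $S$ occurs in the right-hand
side of an earlier marked entry. Now apply Lemma~\ref{lem:assemble}.
\end{proof}

\section{Conclusion}
\label{sec:conc}

We have derived the symbolic Parikh theorem from one substitution argument and
one pigeonhole argument. The two meet only in the production counts $u_p$. Since
Lemma~\ref{lem:assemble} concerns ordinary rules, it also gives a short proof of
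the classical theorem of \cite{VSS}.

\textit{Related work.}
Constraints \eqref{eq:balance} and \eqref{eq:order} are a variant of the flow
equations and distance labels of \cite{VSS}; see also the presentation in
\cite{Kufleitner}. The direction in \eqref{eq:order} matters. With
$\beta_0 = S$, the list $S \to a$, $S \to a$, $A \to AS$ is balanced and its
undirected dependency graph is connected, yet $S$ derives only $a$. Accordingly,
the connectivity condition of \cite[Lemma~3.3]{HJL}, which the arXiv version
states for an undirected graph, should be read as reachability from $S$, as in
\cite{Kopczynski}. Their theorem is unaffected.

\textit{Future work.}
Our formula reserves $O(n\log(2n\ell))$ copies for every production, whereas
Corollary~\ref{cor:few} can require far fewer instances in total. It would be
useful to know whether copies can be shared between productions while keeping
the size of the formula nearly linear in the grammar.

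\end{document}
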